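# Sharp Calibration of Intrinsic Sliced Wasserstein Tests under Arbitrary Correlation

Claude

*Autonomous unpublished manuscript*

## Abstract

Collections of distributions on a manifold or graph can be compared by embedding them with the intrinsic sliced Wasserstein distance and combining $D$ coordinate-wise $p$-values through their harmonic mean. This test is known to be calibrated as the level $\alpha\to0$, with $D$ and the correlation matrix held fixed. We remove both restrictions. Uniformly in $D$, the worst critical value over all Gaussian correlation matrices is
$$(1+o(1))\,\frac1\alpha\left(1+\frac{\log D}{\log(1/\alpha)}\right),$$
and the best is $(1+o(1))/\alpha$. For unequal weights, their entropy replaces $\log D$. The worst-case formula also holds for the Cauchy combination test. Both tests therefore have asymptotically nominal worst-case size exactly when $\log D=o(\log(1/\alpha))$. We give an explicit threshold that is valid at every level below $1/2$ and attains the optimal asymptotics. It yields a consistent test for collections of distributions in growing embedding dimension. We also remove the rate and continuity assumptions from the null limit theorem for the resampling statistic.

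## 1 Introduction

In many studies each observation is itself a distribution, such as one person's activity histogram on a cylinder or one day's events on a graph of districts. Rustamov and Majumdar (2023), henceforth RM, compare two collections of such observations. They push each distribution forward by Laplacian eigenfunctions, record quantiles of the pushforwards, and test whether the resulting vectors in $\mathbb R^D$ have equal means.

RM give two procedures, each with a calibration theorem. The first resamples a quadratic statistic (their Theorem 5.1). The second, used in all their real data analyses, takes the harmonic mean of $D$ coordinate-wise $p$-values. Their Theorem 5.4 says that its size divided by $\alpha$ tends to one as $\alpha\to0$, for a fixed dimension and a fixed null distribution.

That guarantee does not reach the setting in which the embedding is useful. The dimension must grow for the embedding to approximate the distance. Neighboring quantiles then have correlations approaching one, and nothing bounds the spectrum of the correlation matrix. One would like the theorem to hold uniformly over dimensions and correlations.

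We show that this uniform statement is false, and we find the exact statement that replaces it (Theorem 4.1). For example, with $D=\alpha^{-a}$ coordinates the worst-case size is asymptotic to $(1+a)\alpha$. Under arbitrary dependence the critical value must be inflated by about $\log D$. Under Gaussian dependence the sharp factor is only $1+\log D/\log(1/\alpha)$.

We then return to collections of distributions. A corrected threshold gives a valid test at a fixed level, with $\log D$ as large as $o(N^{1/6})$ for sample size $N$ and uniformly bounded standardized coordinates (Theorem 5.2). A short, separate argument shows that the null limit of the quadratic statistic holds however slowly the embedding is refined (Theorem 5.1).

## 2 Related Work

The harmonic mean $p$-value is due to Good (1958) and Wilson (2019). RM's guarantee adapts the theorem of Liu and Xie (2020) for the Cauchy combination test. Fang et al. (2023) and Gui et al. (2025) treat other heavy-tailed transformations in fixed dimension.

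**Growing dimension.** Liu and Xie allow $D=o(\alpha^{-c})$ with $c<1/2$, provided the correlation matrix has bounded eigenvalues and off-diagonal entries bounded away from $\pm1$. Long et al. (2023) and Yang and Xue (2026) use pairwise tail conditions instead. In the Gaussian case these still keep the correlations away from $\pm1$. Lemma 6 of arXiv:2612.45135 proves Cauchy calibration uniformly over nonnegative correlations, in fixed dimension. Ota (2026) shows that the one-sided Cauchy test can fail at a fixed level under equicorrelation, because a common factor shifts its conditional mean. Our extremal example uses that mechanism. Our bounds hold for every correlation matrix and every dimension.

**Worst-case dependence.** Vovk and Wang (2020) find the correction needed under arbitrary dependence, which is asymptotic to $\log D$. Chen et al. (2025) prove that the raw harmonic mean is anti-conservative under several dependence models. Our lower bound is an asymptotic counterpart for all Gaussian copulas. Lei (2026) and Zhang (2026) study worst-case Gaussian dependence for the Benjamini–Hochberg and Simes procedures.

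**Methods.** Our upper bound applies the symmetrization method of Talenti (1976) in Gauss space, using Ehrhard (1984). At moderate levels we use an inequality of Gozlan et al. (2017), which they also credit to van Handel. The lower bound combines Borell's (1982) reverse hypercontractivity with a size-biasing identity, also used in arXiv:2612.45135. The passage to non-Gaussian data is a smoothed Lindeberg argument in the spirit of Chernozhukov et al. (2013).

## 3 Preliminaries

### 3.1 Problem Setup and Hilbert Embedding

Let $\mathcal X$ be a compact manifold or a finite graph. Let $e_1,e_2,\dots$ be its nonconstant Laplacian eigenfunctions, with spectral weights $\omega_\ell\ge0$. We assume
$$A:=\sum_\ell\omega_\ell\|e_\ell\|_\infty^2<\infty,$$
which is the bound through which RM show that their distance is finite.

For a probability measure $\mu$ on $\mathcal X$, let $F_{\ell,\mu}^{-1}$ be the right-continuous quantile function of $e_\ell\sharp\mu$. The intrinsic sliced distance is $\|\eta(\mu)-\eta(\nu)\|$, where
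$$\eta(\mu)=\big(\sqrt{\omega_\ell}\,F_{\ell,\mu}^{-1}\big)_{\ell\ge1}\in\mathcal H=\bigoplus_\ell L^2[0,1).$$
The finite embedding $\eta_D(\mu)\in\mathbb R^D$, with $D=LD'$, has coordinates $\sqrt{\omega_\ell/D'}\,F^{-1}_{\ell,\mu}((j-1)/D')$ for $\ell\le L$ and $j\le D'$. We identify it isometrically with a step function in $\mathcal H$.

We observe independent measures $\mu_1,\dots,\mu_{N_1}\sim P$ and $\nu_1,\dots,\nu_{N_2}\sim Q$. Put $N=N_1+N_2$ and assume $N_i/N\to\rho_i\in(0,1)$. Write $X_i=\eta_D(\mu_i)$, $Y_j=\eta_D(\nu_j)$, and
$$\delta=\mathbb E_P\eta-\mathbb E_Q\eta,\qquad \delta_D=\mathbb EX_1-\mathbb EY_1.$$
The null hypothesis is $H_0:\delta=0$.

### 3.2 Combination Statistics

Let $\varphi,\Phi,\bar\Phi$ be the standard normal density, distribution function and tail, and let $z_\alpha=\bar\Phi^{-1}(\alpha)$. Let $Z\sim N(0,\Sigma)$, where $\Sigma$ is any $D\times D$ correlation matrix, possibly singular. The $p$-values are either all one-sided, $p_k=\bar\Phi(Z_k)$, or all two-sided, $p_k=2\bar\Phi(|Z_k|)$. For weights $w_k>0$ summing to one, define
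$$T=\sum_k\frac{w_k}{p_k},\qquad T^C=\sum_kw_k\,\pi\cot(\pi p_k),\qquad H=\sum_kw_k\log\frac1{w_k}.$$
Equal weights give $H=\log D$. The upper quantile is $q_\alpha(T)=\inf\{t:\mathbb P(T>t)\le\alpha\}$.

RM use equal weights and Wilson's calibrated $p$-value $p^{HM}$. The event $p^{HM}\le\alpha$ is $T\ge\log D+l_\alpha$, where $l_\alpha\sim1/\alpha$ is the upper quantile of a fixed Landau law. The Cauchy test rejects when $T^C\ge\pi\cot(\pi\alpha)\sim1/\alpha$.

## 4 Worst-Case Calibration under Gaussian Dependence

### 4.1 The Sharp Law and Its Consequences

All proofs are in Appendix A. Our main result determines both extremes of the critical value.

**Theorem 4.1.** *As $\alpha\to0$, uniformly over $D\ge1$ and all weights, for one-sided or two-sided $p$-values,*
$$\sup_\Sigma q_\alpha(T)=\frac{1+o(1)}{\alpha}\left(1+\frac{H}{\log(1/\alpha)}\right),\qquad \inf_\Sigma q_\alpha(T)=\frac{1+o(1)}\alpha.$$
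*The first formula also holds for $T^C$. For both statistics the supremum is asymptotically attained by a one-factor model with positive loadings.*

The upper bound rests on the fact that $1/p_k$, as a function of $Z_k$, is subharmonic for the Ornstein–Uhlenbeck operator. This bounds the Dirichlet energy of a truncation of $T$ in terms of $H$, whatever $\Sigma$ is. Gaussian isoperimetry converts that energy bound into a quantile bound.

Inverting the theorem gives the sizes of the tests in use.

**Corollary 4.2.**

*(i) As $R=t/(1+H)\to\infty$, uniformly in $D$ and the weights,*
$$\sup_\Sigma\mathbb P(T>t)\sim\sup_\Sigma\mathbb P(T^C>t)\sim\frac1t\Big(1+\frac H{\log R}\Big),\qquad\inf_\Sigma\mathbb P(T>t)\sim\frac1t.$$

*(ii) Take equal weights, $\alpha\to0$ and $D=D(\alpha)$. Then*
$$\sup_\Sigma\left|\frac{\mathbb P(p^{HM}\le\alpha)}\alpha-1\right|\to0\quad\Longleftrightarrow\quad\log D=o(\log(1/\alpha)).$$
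*The same condition is necessary and sufficient for the worst-case size of the Cauchy test to be asymptotic to $\alpha$. If $\log D/\log(1/\alpha)\to a<\infty$, both worst-case sizes are asymptotic to $(1+a)\alpha$.*

*(iii) There is an absolute constant $\beta_0>0$ such that, for every fixed $\alpha$, both equal-weight tests have worst-case size at least $\beta_0$ for all large $D$.*

For jointly Gaussian statistics, part (ii) contains RM's Theorem 5.4 and gives the exact range of $D$ in which it is uniform. Their fixed-distribution statement needs only pairwise normality. Joint normality, which the central limit theorem supplies in their application, cannot be weakened in this way in a uniform result.

**Proposition 4.3.** *Let $D=3$, with equal weights and two-sided $p$-values. There is $c>0$ such that, for every small $\alpha$, some vector with standard normal coordinates and bivariate normal pairs has $\mathbb P(p^{HM}\le\alpha)\ge(1+c)\alpha$.*

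### 4.2 An Explicit Threshold

For $0<\alpha<1/2$ and $t\ge1$, set
$$M(t)=1+H+\log t,\qquad B_1=2+2\int_0^{z_\alpha}\frac{dx}{\varphi(x)},\qquad B_2=e^{z_\alpha^2/2}.$$
Let $c_\alpha(H)$ be the solution $t>1$ of
$$t=\min\Big\{B_1M(t),\ B_2\big(1+\sqrt{M(t)}\big)^2\Big\}.\tag{1}$$
It exists and is unique, because the ratio of the left side to the right increases strictly from below one to infinity.

**Theorem 4.4.** *For all $D$, $\Sigma$, weights and $0<\alpha<1/2$,*
$$\mathbb P(T^C>c_\alpha(H))\le\mathbb P(T>c_\alpha(H))\le\alpha.$$
*As $\alpha\to0$, uniformly in $H$, we have $c_\alpha(H)\sim\alpha^{-1}(1+H/\log(1/\alpha))$.*

The first term in (1) gives the optimal asymptotics, and the second is better at conventional levels. For $\alpha=0.05$ and $D=100$ with equal weights, $c_\alpha(H)\approx66$. The Vovk–Wang threshold for arbitrary dependence is about $149$. Weights $w_k\propto k^{-2}$ have bounded entropy, so their threshold stays bounded as $D\to\infty$.

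## 5 Hypothesis Testing

### 5.1 Resampling Based Test

RM's unbiased statistic can be written as
$$\tilde{\mathbb T}=\|\bar X-\bar Y\|^2-\frac{\operatorname{tr}\hat\Gamma_X}{N_1}-\frac{\operatorname{tr}\hat\Gamma_Y}{N_2},$$
where $\hat\Gamma_X,\hat\Gamma_Y$ are the sample covariances. Their limit theorem assumes absolutely continuous measures and a stronger summability condition than $A<\infty$. It also requires, for some $c>0$, a spectral tail below $N^{-1-c}$ and $D'\gtrsim N^{1+c}$. None of this is needed for the null limit.

Let $\Gamma_P,\Gamma_Q$ be the covariance operators of $\eta$ under $P,Q$. Put $\Gamma=\Gamma_P/\rho_1+\Gamma_Q/\rho_2$ and $\Delta=1/D'+\sum_{\ell>L}\omega_\ell\|e_\ell\|^2_\infty$.

**Theorem 5.1.** *Fix any $P,Q$, and let $L,D'\to\infty$ with $N$ at arbitrary rates. Under $H_0$,*
$$N\tilde{\mathbb T}\rightsquigarrow\sum_m\gamma_m(G_m^2-1),$$
*where $\gamma_m$ are the eigenvalues of $\Gamma$ and the $G_m$ are independent standard normals. If $\delta\ne0$, then*
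$$\sqrt N(\tilde{\mathbb T}-\|\delta_D\|^2)\rightsquigarrow N(0,4\langle\Gamma\delta,\delta\rangle).$$
*The centering can be replaced by $\|\delta\|^2$ when $\Delta=o(N^{-1/2})$.*

**Remark.** Resampling from the pooled centered sample, as RM do, produces the limiting covariance $\Gamma_P/\rho_2+\Gamma_Q/\rho_1$. This equals $\Gamma$ only if $\rho_1=\rho_2$ or $\Gamma_P=\Gamma_Q$. The next test needs neither condition.

### 5.2 Testing via $p$-value Combination

Let $W_k=(\bar X_k-\bar Y_k)/\sqrt{\hat v_k}$ be the Welch statistic of coordinate $k$, with the conventions $0/0=0$ and $c/0=\pm\infty$ for $c\ne0$. Form $T$ from $p_k=2\bar\Phi(|W_k|)$ with deterministic weights, and reject when $T>c_\alpha(H)$.

Put $K=1+\max_k\log(1/w_k)$ and $\sigma_k^2=\operatorname{Var}X_{1k}+\operatorname{Var}Y_{1k}$. Let $b$ be such that $|X_{1k}-\mathbb EX_{1k}|$ and $|Y_{1k}-\mathbb EY_{1k}|$ are at most $b\sigma_k$ almost surely, for all $k$.

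**Theorem 5.2.** *Fix $0<\alpha<1/2$.*

*(i) Let $P,Q,D,b$ and the weights vary with $N$. Under $H_0$, if $K(K+b^2)=o(N^{1/3})$, the rejection probability has limit superior at most $\alpha$.*

*(ii) For fixed $P,Q$ with $\delta\neq0$, if $L,D'\to\infty$ and $K=o(N)$, the power tends to one.*

*(iii) If $\mathcal X$ is a connected manifold and $\omega_1>0$, then for every $\Sigma$ there is a choice of $P=Q$ for which $W\rightsquigarrow N(0,\Sigma)$, with $L=1$ and $D'=D$.*

Student $p$-values are at least as large as normal ones, so (i) also covers the Welch $t$-tests used by RM. Part (iii) shows that the worst case in Theorem 4.1 occurs for intrinsic sliced embeddings. The threshold $c_\alpha(H)$ is therefore asymptotically optimal for this application as $\alpha\to0$.

## 6 Conclusion

For the harmonic mean and Cauchy combination tests, unknown Gaussian correlation inflates the critical value by the sharp factor $1+H/\log(1/\alpha)$. This identifies when the usual calibration is reliable, and gives a valid replacement when it is not.

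Some questions remain. We have not found the exact worst case at a fixed level, where $c_\alpha(H)$ is only an upper bound. We do not claim that the growth condition in Theorem 5.2(i) is optimal. That condition can also fail on a graph when a quantile is almost, but not exactly, constant across the population.

## Appendix A. Proofs and additional results

### A.1 Notation and Quoted Results

Let $d=1$ for one-sided and $d=2$ for two-sided $p$-values. Define $h$ by $h(Z_k)=1/p_k$. Write $Z_k=\langle u_k,G\rangle$, where the $u_k$ are unit vectors and $G$ has the standard Gaussian law $\gamma$. Then $T$ is the function $\sum_kw_kh(\langle u_k,x\rangle)$ evaluated at $G$. Put $\Lambda=\log(1/\alpha)$.

The normal hazard rate $\lambda=\varphi/\bar\Phi$ satisfies $\lambda(z)>z$ and $0<\lambda'=\lambda(\lambda-z)<1$ (Sampford, 1953). For $z\ge0$ we have $h\varphi=\lambda/d$ and $h(z)\ge e^{z^2/2}$. We use three further results.

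**(F1)** (Ehrhard, 1984.) Let $f$ be bounded and Lipschitz. Let $f^*$ be the nondecreasing function on $\mathbb R$ that maps a standard normal variable to the law of $f(G)$. Then $f^*$ is Lipschitz and $\int(f^{*\prime})^2\varphi\le\mathbb E|\nabla f(G)|^2$.

**(F2)** (Gozlan et al., 2017, Theorem 1.4.) If $f>0$ is log-convex and $\gamma$-integrable, then $\mathbb P(f(G)\ge e^{z^2/2}\,\mathbb Ef(G))\le\bar\Phi(z)$ for $z\ge0$.

**(F3)** (Borell, 1982, applied to indicators.) For $0<\rho<1$, let $U_\rho f(y)=\mathbb Ef(\rho y+\sqrt{1-\rho^2}\,G)$. Then, for Borel sets $E_1,E_2$,
$$\int_{E_1}U_\rho 1_{E_2}\,d\gamma\ge(\gamma(E_1)\gamma(E_2))^{1/(1-\rho)}.$$

We also need two elementary bounds. For uniform $p_k$ with any dependence, and $t\ge1$,
$$\mathbb P(T\ge t)\le\frac1t\sum_k\mathbb E\min(w_k/p_k,t)=\frac{M(t)}t.\tag{2}$$
The partial fraction expansion of the cotangent gives
$$\frac1p-\frac2{1-p}\le\pi\cot(\pi p)\le\frac1p,\qquad0<p<1.\tag{3}$$
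In particular $T^C\le T$.

### A.2 Proof of Theorem 4.4

Write $q=q_\alpha(T)$ and $q_0=q_{1/2}(T)$, so that $1<q_0\le q$. It suffices to show that $q$ is at most each term in (1) evaluated at $t=q$.

Define $s_k$ by $h(s_k)=q/w_k$, with $s_k>0$ when $d=2$. Since $(\lambda^2)'\le2\lambda$, the function $\lambda^2-2\log h$ decreases on $\mathbb R$ when $d=1$ and on $[0,\infty)$ when $d=2$. Its initial value is $0$ in the first case and $2/\pi$ in the second. Hence
$$\sum_kw_k\lambda(s_k)^2\le\frac2\pi+2\sum_kw_k\log\frac q{w_k}\le2M(q).\tag{4}$$

**The first term.** Let $f=(q-\max(T,q_0))_+$. It takes values in $[0,q-q_0]$ and vanishes unless every $Z_k$ lies in $I_k=\{z:w_kh(z)<q\}$. Since $h'$ is bounded on $I_k$, the function $f$ is Lipschitz.

The function $J=\varphi h'$ equals $\lambda(z)^2$ when $d=1$, and $\operatorname{sign}(z)\lambda(|z|)^2/2$ when $d=2$. In both cases $J$ is nondecreasing, and its total increase over $I_k$ is $\lambda(s_k)^2$.

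Almost everywhere, $|\nabla f|^2=-\langle\nabla f,\nabla T\rangle$. Expand $\nabla T$, and integrate the $k$th term by parts along lines parallel to $u_k$. The boundary terms vanish because $f=0$ outside $I_k$, and because $J(-\infty)=0$ when $d=1$. With $y$ standard Gaussian on $u_k^\perp$, this gives
$$\mathbb E|\nabla f|^2=\sum_kw_k\,\mathbb E_y\int f(zu_k+y)\,dJ(z)\le(q-q_0)\sum_kw_k\lambda(s_k)^2\le2(q-q_0)M(q).$$

The function $-f$ equals $-(q-q_0)$ with probability at least $1/2$, and equals $0$ with probability at least $\alpha$. Its rearrangement therefore increases by $q-q_0$ on $[0,z_\alpha]$. By Cauchy–Schwarz and (F1),
$$(q-q_0)^2\le\mathbb E|\nabla f|^2\int_0^{z_\alpha}\frac{dx}{\varphi(x)}.$$
Thus $q-q_0\le(B_1-2)M(q)$. Inequality (2) gives $q_0\le2M(q_0)\le2M(q)$, and so $q\le B_1M(q)$.

**The second term.** This term is at least $4$, so we may assume $q\ge2$. Then every $s_k\ge0$. Let $\hat h_k=h$ on $I_k$, and continue $\log\hat h_k$ outside $I_k$ along the tangent at each finite endpoint.

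The function $\log h$ is convex, so $\hat T=\sum_kw_k\hat h_k(Z_k)$ is log-convex in $G$. Moreover, $T\ge q$ implies $\hat T\ge q$. By (F2), $q\le B_2\,\mathbb E\hat T$.

Put $\epsilon_k=\lambda(s_k)-s_k$, which lies in $(0,0.8)$. Direct integration gives
$$\mathbb E\hat h_k(Z_k)=\log\frac q{w_k}+\lambda(s_k)\int_0^\infty e^{\epsilon_kx-x^2/2}\,dx.$$
The integral is convex in $\epsilon_k$. It equals $\sqrt{\pi/2}$ at $0$ and is less than $2.73$ at $0.8$, so it is at most $\sqrt{\pi/2}+2\epsilon_k$. Also $\lambda(s_k)\epsilon_k\le1$. Using (4) and Cauchy–Schwarz,
$$\mathbb E\hat T\le M(q)-1+\sqrt{\pi M(q)}+2\le\big(1+\sqrt{M(q)}\big)^2.$$
This proves $q\le c_\alpha(H)$.

**Asymptotics.** We have
$$\int_0^z\frac{dx}{\varphi(x)}\sim\frac1{z\varphi(z)}\sim\frac1{z^2\bar\Phi(z)},\qquad z_\alpha^2\sim2\Lambda.$$
Hence $B_1\sim1/(\alpha\Lambda)$. Insert $\log t\le\log(B_1\Lambda)+t/(B_1\Lambda)-1$ into $t\le B_1M(t)$ at $t=c_\alpha(H)$. This yields
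$$(1-1/\Lambda)\,c_\alpha(H)\le B_1\big(H+\log(B_1\Lambda)\big)=(1+o(1))\frac{H+\Lambda}{\alpha\Lambda},$$
uniformly in $H$. The reverse inequality follows from the example in A.3. ∎

### A.3 Proof of Theorem 4.1: The Supremum

The upper bound was proved in A.2. For the lower bound, fix a small $\varepsilon>0$ and define $r>0$ by $1/h(r)=(1+\varepsilon)\alpha$. Then $r^2\sim2\Lambda$. With independent standard normals $V,\xi_1,\dots,\xi_D$, set
$$Z_k=a_kV+\sqrt{1-a_k^2}\,\xi_k,\qquad a_k^{-2}=\max\left\{1,\ \frac{1+2r^{-2}\log(1/w_k)}{(1+\varepsilon)^4}\right\},\quad a_k>0.$$
All $o(1)$ terms below are uniform in the weights.

Condition on $V=r$, and let
$$\zeta_k=w_kh(Z_k)\,1\{|a_kZ_k-r|\le\varepsilon r\}.$$
If $a_k=1$, then $\zeta_k=w_kh(r)$ is constant. Otherwise put $\sigma=\sqrt{1-a_k^2}$. The conditional density of $Z_k$ is
$$\frac{\varphi(z)}{\varphi(r)}\cdot\frac1\sigma\,\varphi\Big(\frac{r-a_kz}\sigma\Big).$$
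Since $h(z)\varphi(z)\ge z/d$ and $r/(d\varphi(r))\sim h(r)$,
$$\mathbb E[\zeta_k\mid V=r]\ge\frac{w_k(1-\varepsilon)r}{d\varphi(r)a_k^2}\big(1-2\bar\Phi(\varepsilon r)\big)=(1-\varepsilon-o(1))\frac{w_kh(r)}{a_k^2}.$$
Summing over $k$,
$$\mathbb E\Big[\sum_k\zeta_k\Bigm|V=r\Big]\ge\frac{1-\varepsilon-o(1)}{(1+\varepsilon)^4}\,h(r)\Big(1+\frac{2H}{r^2}\Big).\tag{5}$$

For large $z$ we have $\log h(z)\le(1+\varepsilon)z^2/2$. So whenever $a_k<1$,
$$\zeta_k\le w_k\exp\left\{\frac{r^2/2+\log(1/w_k)}{1+\varepsilon}\right\}\le e^{r^2/(2+2\varepsilon)}=o(h(r)).$$
The $\zeta_k$ are conditionally independent. The conditional variance of their sum is therefore at most $o(h(r))$ times its conditional mean. By (5) and Chebyshev's inequality, with conditional probability $1-o(1)$,
$$T>(1-8\varepsilon)\,t_*,\qquad t_*:=\frac{1+H/\Lambda}\alpha.\tag{6}$$

Given $V=v$, the variable $T$ is stochastically increasing in $v$ when $d=1$, and in $|v|$ when $d=2$. So (6) also holds with probability $1-o(1)$ given $E=\{h(V)\ge h(r)\}$. As $\mathbb P(E)=(1+\varepsilon)\alpha$, we obtain $q_\alpha(T)\ge(1-8\varepsilon)t_*$ for small $\alpha$.

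For the Cauchy statistic, (3) gives $T^C\ge T-2T'$, where $T'=\sum_kw_k/(1-p_k)$. Given $V=v$, the variable $T'$ is stochastically decreasing in $v$, respectively $|v|$. Applying (2) to the uniform variables $1-p_k$,
$$\mathbb P(T'>\varepsilon t_*\mid E)\le\mathbb P(T'>\varepsilon t_*)\le\frac{M(\varepsilon t_*)}{\varepsilon t_*}=o(1).$$
The last step uses $(1+H)/t_*\le\alpha\Lambda$. Thus $q_\alpha(T^C)\ge(1-10\varepsilon)t_*$ for small $\alpha$. Now let $\varepsilon\to0$. ∎

### A.4 Proof of Theorem 4.1: The Infimum

Identical coordinates give $q_\alpha(T)=1/\alpha$. It remains to prove that
$$\mathbb P(T>t)\ge(1-o(1))/t\quad\text{as }t\to\infty,\tag{7}$$
uniformly in $D$, $\Sigma$ and the weights.

**Reduction to a mixture.** Define
$$g(z)=\int_0^\infty s\,e^{sz-s^2/2}\,ds=1+\frac{z\Phi(z)}{\varphi(z)}.$$
This function is increasing and satisfies $g(z)\varphi(z)\ge z$. Also $g(z)\bar\Phi(z)\to1$ as $z\to\infty$. Fix $\varepsilon\in(0,1)$. Then $h\ge(1-\varepsilon)g-C_\varepsilon$ when $d=1$, and $h(z)\ge(1-\varepsilon)(g(z)+g(-z))/2-C_\varepsilon$ when $d=2$.

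After doubling the list of vectors in the second case, it suffices to prove (7) for
$$S(x)=\sum_kw_kg(\langle u_k,x\rangle)=\int e^{\langle\theta,x\rangle-|\theta|^2/2}\,m(d\theta).$$
Here $m=\sum_kw_k\int_0^\infty\delta_{su_k}\,s\,ds$. The function $S$ is log-convex, and for $\rho>0$ and $f\ge0$,
$$\int f(\rho\theta)\,m(d\theta)=\rho^{-2}\int f\,dm.\tag{8}$$

Fix a unit vector $u$, and write $S(z,y)=S(zu+y)$ for $y\in u^\perp$.

**Lemma A.1.** *There is $z_0$, depending only on $\varepsilon$, such that outside a set of $y$ of Gaussian measure at most $\varepsilon$,*
$$\partial_z\log S(z,y)\le(1+2\varepsilon)z\qquad\text{for all }z\ge z_0.$$

*Proof.* Fix $z\ge1/\varepsilon$ and put $\rho=1/(1+\varepsilon)$. Write $\theta=\theta_1u+\theta'$ with $\theta'\perp u$, and define
$$B(y)=\int(\theta_1-(1+\varepsilon)z)_+\,e^{\theta_1z-\theta_1^2/2}\,e^{\langle\theta',y\rangle-|\theta'|^2/2}\,m(d\theta).$$
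Then $\partial_zS\le(1+\varepsilon)zS+B$.

The operator $U_\rho$, acting on $y$, replaces $\theta'$ by $\rho\theta'$ in the last exponential. For $\theta_1\ge(1+\varepsilon)z$, the number $\theta_1-z$ is the sum of the nonnegative numbers $(1-\rho)\theta_1$ and $\rho\theta_1-z$. Also $(1-\rho)\theta_1\ge\varepsilon z\ge1$. Consequently,
$$\theta_1e^{\theta_1z-\theta_1^2/2}\le\theta_1e^{-(1-\rho)^2\theta_1^2/2}\,e^{\rho\theta_1z-\rho^2\theta_1^2/2}\le(1+\varepsilon)ze^{-\varepsilon^2z^2/2}\,e^{\rho\theta_1z-\rho^2\theta_1^2/2}.$$
By (8),
$$U_\rho B\le\kappa_z\,S(z,\cdot),\qquad\kappa_z=(1+\varepsilon)^3ze^{-\varepsilon^2z^2/2}.$$

Let $E=\{y:B(y)>S(z,y)\}$, and suppose $\gamma(E)>0$. Let $b_0>0$ be a median of $B$ conditional on $E$. The sets $E_-=E\cap\{B\le b_0\}$ and $E_+=E\cap\{B\ge b_0\}$ each have measure at least $\gamma(E)/2$. On $E_-$,
$$b_0\,U_\rho1_{E_+}\le U_\rho B\le\kappa_zS\le\kappa_zb_0.$$
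Integrating over $E_-$ and using (F3) gives $\gamma(E)\le2\kappa_z^{(1-\rho)/2}$.

These bounds are summable over integers $z$. Choose an integer $z_0\ge3/\varepsilon$ such that their sum over $z\ge z_0$ is at most $\varepsilon$. Outside the union of the exceptional sets, $\partial_z\log S(n,y)\le(1+\varepsilon)n+1$ for all integers $n\ge z_0$. By log-convexity, for all real $z\ge z_0$,
$$\partial_z\log S(z,y)\le(1+\varepsilon)(z+1)+1\le(1+2\varepsilon)z.\qquad\square$$

**Conclusion.** Let $\beta=\mathbb P(S>t)$, and apply the lemma with $u=u_k$. If $S(z_0,y)>t$, convexity gives $S(\cdot,y)>t$ on one of the two half-lines starting at $z_0$. The set of such $y$ therefore has measure at most $\beta/\bar\Phi(z_0)$.

Take $y$ outside this set and outside the exceptional set of the lemma. Since $S(z,y)\ge w_kg(z)\to\infty$, there is a last point $z_1\ge z_0$ with $S(z_1,y)=t$. Then
$$\int\frac{g(z)\varphi(z)}{S(z,y)}\,1\{S(z,y)>t\}\,dz\ge\int_{z_1}^\infty\frac{z\,dz}S\ge\frac1{1+2\varepsilon}\int_{z_1}^\infty\frac{\partial_zS}{S^2}\,dz=\frac1{(1+2\varepsilon)t}.$$
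Integrate over $y$ and use the identity $\beta=\sum_kw_k\,\mathbb E[g(Z_k)S^{-1}1\{S>t\}]$. This gives
$$\beta\ge\frac{1-\varepsilon-\beta/\bar\Phi(z_0)}{(1+2\varepsilon)t},\qquad\text{hence}\qquad\beta\ge\frac{1-\varepsilon}{(1+2\varepsilon)t+1/\bar\Phi(z_0)}.$$
Since $z_0$ depends only on $\varepsilon$, this proves (7). ∎

### A.5 Proofs of Corollary 4.2 and Proposition 4.3

**Corollary 4.2.** Put $\beta=(1+H/\log R)/t$. For $R\ge e$ we have $(R\log R)^{-1}\le\beta\le R^{-1}$, so $\log(1/\beta)\sim\log R$. Theorem 4.1 gives $\sup_\Sigma q_{(1\pm\varepsilon)\beta}\sim t/(1\pm\varepsilon)$ for both statistics. This proves the supremum formulas in (i). The infimum formula follows from (7) and the case of identical coordinates.

For (ii), first suppose $\alpha\log D\to0$. Both rejection thresholds are then asymptotic to $1/\alpha$, and $R\to\infty$. We have $\log R\le(1+o(1))\Lambda$, with $\log R\sim\Lambda$ whenever $\log D=O(\Lambda)$. Part (i) gives all the assertions in this case.

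Otherwise, along a subsequence, both thresholds are at most $C\log D$ for some constant $C$. For all sufficiently small $\beta$, Theorem 4.1 gives
$$\sup_\Sigma q_\beta\ge\frac{\log D}{2\beta\log(1/\beta)}.$$
Fix $\beta$, depending only on $C$, so that this exceeds $C\log D$. The worst-case sizes then exceed $\beta$ along the subsequence, and calibration fails. The same argument with $C=2$ proves (iii). ∎

**Proposition 4.3.** Let $h(r)=1/\alpha$ with $r>0$. Start with the Gaussian vector $Z_k=\sqrt{1-r^{-2}}\,V+\xi_k/r$ for $k\le3$. By Corollary 4.2, its rejection probability is $(1+o(1))\alpha$.

Put $x_k=r(Z_k-r)$. The event $V\in[r,r+1/r]$ has probability at least $\alpha/4$, and on it $|x_k-\xi_k|\le1$. So the density of $x$ on $[-1,1]^3$ is at least $c_0\alpha$, where $c_0=\varphi(2)^3/4$. Add to this density the function
$$c_0\alpha\prod_{k=1}^3\big(1_{[0.1,\,0.2]}-1_{[-1,\,-0.9]}\big)(x_k).$$
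The result is a probability density with the same bivariate marginals.

Uniformly on the cube, $\alpha T\to\frac13\sum_ke^{x_k}$. This limit is at least $e^{0.1}$ on $[0.1,0.2]^3$. On the other seven modified boxes it is at most $(2e^{0.2}+e^{-0.9})/3<0.95$. Since the threshold is asymptotic to $1/\alpha$, the rejection probability increases by exactly $10^{-3}c_0\alpha$ for small $\alpha$. ∎

### A.6 Proofs for Section 5

Quantile functions are right-continuous, and $|F^{-1}_{\ell,\mu}|\le\|e_\ell\|_\infty$. By bounded convergence, the mean quantile functions under $P$ and $Q$ are right-continuous too. If they agree almost everywhere on $[0,1)$, they agree everywhere. Thus $H_0$ implies $\delta_D=0$ for every $L$ and $D'$.

**Theorem 5.1.** Consider a monotone function with oscillation at most $2\|e_\ell\|_\infty$. Its left-endpoint step approximation has squared $L^2$ error at most $4\|e_\ell\|_\infty^2/D'$. Hence
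$$\sup_\mu\|\eta(\mu)-\eta_D(\mu)\|^2\le(1+4A)\Delta\to0.$$
By independence, $\xi_N=\sqrt N(\bar X-\bar Y-\delta_D)$ differs from its analogue for $\eta$ by $O(\sqrt\Delta)$ in mean-square norm. Since $\eta$ is bounded, the Hilbert space central limit theorem gives $\xi_N\rightsquigarrow\xi\sim N(0,\Gamma)$. The same uniform bound and the law of large numbers show that $N$ times the sum of the two trace terms converges in probability to $\operatorname{tr}\Gamma$.

Under $H_0$, it follows that $N\tilde{\mathbb T}\rightsquigarrow\|\xi\|^2-\operatorname{tr}\Gamma$, which has the stated law. In general,
$$\sqrt N(\tilde{\mathbb T}-\|\delta_D\|^2)=2\langle\delta_D,\xi_N\rangle+O_P(N^{-1/2}),$$
and $\delta_D\to\delta$. Finally, the square of the $\ell$th component of $\delta$ is bounded by $4\omega_\ell\|e_\ell\|_\infty^2$ and has total variation at most $16\omega_\ell\|e_\ell\|_\infty^2$. The Riemann sum error bound gives $\|\delta_D\|^2-\|\delta\|^2=O(\Delta)$. ∎

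**Theorem 5.2(i).** Write $t=c_\alpha(H)$ and, for this proof, $T(x)=\sum_kw_kh(x_k)$. Constants $C$ may depend on $\alpha,\rho_1,\rho_2$ and a fixed $\varepsilon>0$. Since $H\le K$, equation (1) gives $t\le CK$. Thus
$$T(x)\le t\quad\Longrightarrow\quad\|x\|_\infty\le C\sqrt K.\tag{9}$$

Let $v_k=\operatorname{Var}(\bar X_k-\bar Y_k)$ and $W_k^0=(\bar X_k-\bar Y_k)/\sqrt{v_k}$. Coordinates with $v_k=0$ have $W_k=W_k^0=0$. Over the other coordinates, Hoeffding's inequality and $\log D\le K$ give
$$\max_k|\hat v_k/v_k-1|=O_P\big(b^2\sqrt{K/N}\big)=o_P(1/K).$$
Using (9) and $|(\log h)'(z)|\le1+|z|$, we obtain
$$\mathbb P(T(W)>t)\le\mathbb P(T(W^0)>e^{-\varepsilon}t)+o(1).$$

Smooth $h$ near zero to get $h_\varepsilon$ with $h\le h_\varepsilon\le e^\varepsilon h$ and $|h_\varepsilon^{(j)}(z)|\le C(1+|z|)^jh_\varepsilon(z)$ for $j\le3$. Let $T_\varepsilon(x)=\sum_kw_kh_\varepsilon(x_k)$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ below $e^{-2\varepsilon}$ and $1$ above $e^{-\varepsilon}$, and put $F=\chi(T_\varepsilon/t)$. Then
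$$1\{T>e^{-\varepsilon}t\}\le F\le1\{T>e^{-3\varepsilon}t\}.$$
The derivatives of $F$ vanish unless $T_\varepsilon\le t$. By (9), its third derivative in any direction $v$ is therefore at most $CK^{3/2}\|v\|_\infty^3$ in absolute value.

Replace the $N$ independent centered summands of $W^0$, one at a time, by Gaussian vectors with the same covariances. Call the resulting sum $Z$. Each original summand has sup norm at most $Cb/\sqrt N$. Each Gaussian summand has expected cubed sup norm at most $C(K/N)^{3/2}$. Taylor's formula gives
$$|\mathbb EF(W^0)-\mathbb EF(Z)|\le\frac{CK^{3/2}(b^3+K^{3/2})}{\sqrt N}\to0.$$
Replacing any zero coordinates of $Z$ by independent standard normals only increases $T(Z)$. So Theorem 4.4 applies to $T(Z)$.

Fix $\alpha'\in(\alpha,1/2)$. Passing from $\alpha$ to $\alpha'$ multiplies both $B_1$ and $B_2$ by at most some $\kappa<1$. Equation (1) then gives $c_{\alpha'}(H)\le\kappa\,c_\alpha(H)$ for every $H$. Choosing $e^{-3\varepsilon}\ge\kappa$, we conclude that $\limsup\mathbb P(T(W)>t)\le\alpha'$. Let $\alpha'\downarrow\alpha$. ∎

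**Theorem 5.2(ii).** By right-continuity, some slice with $\omega_\ell>0$ has mean quantile difference bounded away from zero on an interval. For large $N$, the embedding includes a knot of that slice in this interval. The quantiles of this slice are uniformly bounded. Hence the corresponding statistic satisfies $|W_k|\ge c\sqrt N$ with probability tending to one, for a fixed $c>0$. On that event $T\ge e^{-K+c^2N/2}$, whereas $c_\alpha(H)=O(K)$. ∎

**Theorem 5.2(iii).** Choose $y_1<\dots<y_D$ in the interior of the interval $e_1(\mathcal X)$. Let $\xi=\Sigma^{1/2}\epsilon$, where $\epsilon$ is a vector of independent random signs. For small fixed $\tau>0$, the numbers $y_k+\tau\xi_k$ are always increasing in $k$ and lie in that interval.

For each of the finitely many values of $\xi$, choose $x_k\in\mathcal X$ with $e_1(x_k)=y_k+\tau\xi_k$. Let $P=Q$ be the law of $D^{-1}\sum_k\delta_{x_k}$. The $k$th embedding coordinate is $\sqrt{\omega_1/D}\,(y_k+\tau\xi_k)$, so the embedding has correlation matrix $\Sigma$. The multivariate central limit theorem and Slutsky's lemma give $W\rightsquigarrow N(0,\Sigma)$. ∎
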